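\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\mca}[1]{{\mathcal{#1}}}
\newcommand{\Ci}{\mathfrak{C}^{\mathrm{ell}}_{i}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\tM}{\widetilde{M}}

\title[Elliptic units and relative Fitting ideals]
{Kolyvagin derivatives of elliptic units and higher Fitting ideals of Iwasawa modules: exact formulas and exceptional characters}
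\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ohshita attached ideals $\Ci$ of an Iwasawa algebra to the Kolyvagin derivatives of elliptic units. Under several conditions on a character $\psi$, he showed that they agree, up to pseudo-null errors, with the higher Fitting ideals of the $\psi$-part $X$ of the unramified Iwasawa module. We compare $\Ci$ with a relative Fitting ideal of the second Iwasawa cohomology group, for every prime $p$, every finite abelian extension of the imaginary quadratic base field, and every $\psi$. The two ideals always agree in codimension one. They are equal unless $\psi$ or $\psi^2$ is the Teichm\"uller character, whether or not there are trivial zeros.

As a consequence, Ohshita's main theorem holds with no condition on $\psi$, and under conditions weaker than his it becomes the exact equality $\Ci=\Fitt_i(X)$. We also show that none of the three remaining conditions can be dropped from this equality.
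\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

We fix an imaginary quadratic field $K$, an arbitrary prime number $p$, and an abelian extension $K_\infty/K$ with Galois group $\Delta\times\Gamma$. Here $\Delta$ is finite of order prime to $p$, and $\Gamma=\Gamma_{\mathrm{tor}}\times\Gamma_0$ is the product of a finite $p$-group and a group $\Gamma_0\simeq\bb{Z}_p^d$ with $d\in\{1,2\}$. Let $K_n$ be the fixed field of $\Gamma_0^{p^n}$, and $A(K_n)$ the $p$-part of its ideal class group. Given a character $\psi\colon\Delta\to\overline{\bb{Q}}_p^\times$, we write $\mca{O}:=\bb{Z}_p[\mathrm{Im}\,\psi]$ and $(-)_\psi:=(-)\otimes_{\bb{Z}_p[\Delta]}\mca{O}$, and we put
\[
\Lambda:=\mca{O}[[\Gamma]],\qquad X:=\varprojlim_n A(K_n)_\psi .
\]
The $\Lambda$-module $X$ is finitely generated and torsion. Passing to the fixed field of $\Ker\psi$ does not change it, so we take $\psi$ to be faithful throughout.

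Let $S$ be the set of primes of $K$ which divide $p$ or ramify in $K_\infty$. We say that $\psi$ \emph{has a trivial zero} if it is trivial on the decomposition group of some $v\in S$. When $\Gamma$ is torsion-free, such a $v$ divides $p$. We denote by $\omega$ the Teichm\"uller character of $G_K$, which is trivial if $\mu_p\subset K$. For ideals of $\Lambda$, the relation $\mf{A}\prec\mf{B}$ means that $\mf{A}\subseteq\mf{B}$ after localization at each height one prime, and $\mf{A}\sim\mf{B}$ means $\mf{A}\prec\mf{B}\prec\mf{A}$.

Following ideas of Kurihara \cite{Ku}, Ohshita \cite{Oh1} defined ideals $\Ci\subseteq\Lambda$ by evaluating linear forms on the Kolyvagin derivatives of elliptic units at products of at most $i$ primes (see Definition \ref{defC}). The main theorem of \cite{Oh2} is the relation
\begin{equation}\label{eqOh}
\Ci\prec\Fitt_i(X),
\end{equation}
which together with \cite{Oh1} gives $\Ci\sim\Fitt_i(X)$. It requires that $\Gamma$ is torsion-free, that $p\nmid\#\mca{O}_K^\times$, that $\psi$ has no trivial zero, that $\psi^2\ne\omega$, and that $\psi\neq\omega$ on each decomposition group above $p$. Our aim is to remove both the pseudo-null error and the hypotheses.

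For $g\in G_K$, let $\bar g\in\Lambda^\times$ be its image. Let $I$ (resp.\ $I_v$) be the ideal generated by the elements $\bar g-1$ with $g\in G_K$ (resp.\ $g\in G_{K_v}$). Let $X'$ be the analogue of $X$ for $S$-class groups, and put $\HH:=\varprojlim_n H^2(\mca{O}_{K_n,S},\bb{Z}_p(1))_\psi$. Kummer theory and the description of Brauer groups give an exact sequence
\begin{equation}\label{eqH2}
0\longrightarrow X'\longrightarrow\HH\longrightarrow\bigoplus_{v\in S}\Lambda/I_v\longrightarrow\Lambda/I\longrightarrow0 .
\end{equation}
Let $K\la1$ be the $p$-Hilbert class field of $K$, put $\Omega:=K_\infty K\la1(\mu_{p^\infty})$, and let $X^\circ\subseteq X'$ be the image of $G_\Omega$. The index of $X^\circ$ in $X'$ is finite, and it is $1$ if $\psi\ne1$. We define
\[
\mf{F}_i:=\sum_{x_1,\dots,x_i\in X^\circ}\Fitt_0\bigl(\HH/(\Lambda x_1+\dots+\Lambda x_i)\bigr).
\]
This is a relative Fitting ideal of the kind introduced in \cite{BKS} \S7. Our main result is the following.

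\begin{thm}\label{thmmain}
Let $p$, $K_\infty$, $\psi$ and $i\in\bb{Z}_{\ge0}$ be arbitrary.
\begin{enumerate}[{\rm (i)}]
\item We have $\Ci\subseteq\mf{F}_i$ and $\Ci\sim\mf{F}_i$.
\item If $\psi\ne\omega$, then $\Ci$ and $\mf{F}_i$ have the same integral closure.
\item If $\psi\ne\omega$ and $\psi^2\ne\omega$, then $\Ci=\mf{F}_i$.
\end{enumerate}
\end{thm}

In particular, $\Ci=\mf{F}_i$ for every $\psi$ when $\mu_p\not\subset K_0$. In the absence of trivial zeros we have $\mf{F}_i=\Fitt_i(X)$, which gives the next statement.

\begin{cor}\label{coreq}
If $\psi$ has no trivial zero, $\psi\ne\omega$ and $\psi^2\ne\omega$, then $\Ci=\Fitt_i(X)$ for all $i\ge0$.
\end{cor}

Theorem \ref{thmmain} also frees (\ref{eqOh}) from all conditions on $\psi$, and decides when the reverse relation holds.

\begin{thm}\label{thmall}
Suppose that $\Gamma$ is torsion-free. Then $\Ci\prec\Fitt_i(X)$ for all $p$, $\psi$ and $i$. More precisely, the following hold.
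\begin{enumerate}[{\rm (i)}]
\item If $d=2$, then $\Ci\sim\Fitt_i(X)$ for all $i\ge 0$.
\item If $d=1$, let $\mca{E}$ be the principal ideal $I^{-1}\prod_{v\mid p}I_v$ of $\Lambda$. Then
\[
\Ci\sim\mca{E}\Fitt_i(X')\quad(i\ge0),\qquad\Ci\sim\mca{E}\Fitt_i(X)\quad(i\ge1).
\]
The first relation is an equality if $\psi\notin\{1,\omega\}$ and $\psi^2\ne\omega$.
\end{enumerate}
\end{thm}

Thus in two variables the ideals $\Ci$ determine the pseudo-isomorphism class of $X$ for every $\psi$. In one variable they determine that of $X'$, and also that of $X$ once its characteristic ideal is given.

One may hope that Corollary \ref{coreq} is true unconditionally. This is false, and each of its hypotheses is needed.

\begin{thm}\label{thmsharp}
We have $\Ci\ne\Fitt_i(X)$ for some $i$ in each of the following situations.
\begin{enumerate}[{\rm (i)}]
\item $\psi\ne1$ has a trivial zero.
\item $\psi=\omega$, and either $d=2$ or $\mu_{p^\infty}\not\subset K_\infty$.
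\item $p=3$, $K=\bb{Q}(\sqrt{-3})$, $\psi$ is the quadratic character of $K(\sqrt{-4027})/K$, and $K_\infty$ is suitably chosen. Here $\psi$ has no trivial zero and $\psi\ne\omega=\psi^2$.
\end{enumerate}
\end{thm}

The group $\Gamma$ in (iii) has torsion. We do not decide whether the condition $\psi^2\ne\omega$ can be omitted when $\Gamma$ is torsion-free.

Let us compare these results with earlier work. Ohshita obtains exact equality when $\Gamma$ is torsion-free, $p$ splits in $K$ and is prime to the class number, and $\psi\neq\omega$ has no trivial zero (\cite{Oh2} Corollary 1.6). His argument goes through \cite{BKS} and the equivariant Tamagawa number conjecture. That conjecture has since been proved in many further cases by Bullach and Hofer \cite{BH}, and for all $p>3$ by Bullach and Burns \cite{BB}. Hence some further cases of Corollary \ref{coreq} are accessible by his method.

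For general representations satisfying the standard hypotheses on Kolyvagin systems, Burns, Sakamoto and Sano \cite{BSS} proved one inclusion over Gorenstein rings, and equality over principal ideal rings. Angurel \cite{An} treats cartesian Selmer structures over $\bb{Z}_p[[T]]$ with $p\ge5$; he obtains equality up to finite index, and exact equality under a further assumption. Sakamoto and Kurihara \cite{SK} describe the image of the derivative map over discrete valuation rings in terms of local factors. As far as we know, the ideals $\Ci$ had not been determined for characters with trivial zeros or for $\psi=\omega$, where the standard hypotheses fail.

The proof of Theorem \ref{thmmain} has three steps. It uses the two-variable main conjecture of \cite{JLK}, but not the equivariant Tamagawa number conjecture.
\begin{enumerate}[(I)]
\item We write Kolyvagin derivatives in coordinates, and pass to the limit along an ultrafilter. This use of ultrafilters is due to Sweeting \cite{Sw}; see also \cite{An}.
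\item We border a presentation matrix of $\HH$ with one row and one column for each auxiliary prime. We compare the ideal $\mf{D}_i$ generated by the resulting determinants with $\mf{F}_i$.
\item We show that the Kolyvagin derivatives are, up to a scalar, the cofactor vectors of these matrices. Determinantal Kolyvagin systems go back to Howard's appendix to \cite{MR} and to \cite{BS}. Our uniqueness argument takes place over the total ring of fractions, and so needs no hypothesis on the residual representation.
\end{enumerate}

Sections \ref{secIw} and \ref{secES} collect what we need on Galois cohomology and on elliptic units. Steps (I), (II) and (III) occupy \S\ref{secC}, \S\ref{secdet} and \S\ref{secpf} respectively. Theorem \ref{thmall} is deduced at the end of \S\ref{secpf}, and Theorem \ref{thmsharp} is proved in \S\ref{secsharp}.

\subsection*{Notation}

The ring $\Lambda$ is local, reduced and Cohen--Macaulay, and $\Lambda[1/p]$ is regular. Let $\mf{m}$ be its maximal ideal, $k$ its residue field, and $Q$ its total ring of fractions, which is a finite product of fields. Exactly one height one prime $\mf{P}_0$ contains $p$, and $\Lambda/\mf{P}_0=k[[\Gamma_0]]$. We put $A^*:=\Hom_\Lambda(A,\Lambda)$ and $R_n:=(\mca{O}/p^n)[\Gamma/\Gamma_0^{p^n}]$. The ring $R_n$ is self-injective. Linear forms are row vectors, and $(A;B;\dots)$ is the matrix obtained by stacking $A,B,\dots$.

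Let $\chi$ be the cyclotomic character, and fix a basis of $\bb{Z}_p(1)$. For a finite set $\Sigma$ of primes, $K_\Sigma$ is the maximal extension of $K$ unramified outside $\Sigma$, and $G_\Sigma:=\Gal(K_\Sigma/K)$. The union of $\Sigma$ with the set of prime divisors of an ideal $\mf{n}$ is written $\Sigma\mf{n}$.

As in \cite{Oh2}, we use the Chebotarev density theorem to choose a place of $\overline K$ above each prime of $K$ so that every element of every finite Galois group over $K$ is the Frobenius element at infinitely many chosen places. For $\mf{l}\nmid p$, we fix an element $\sigma_\mf{l}$ of the inertia group which maps to the chosen basis of $\bb{Z}_p(1)$.

\section{Galois cohomology and Iwasawa modules}\label{secIw}

In \S\ref{ssIw} we compare $X$, $X'$ and $X^\circ$. In \S\ref{sscx} we introduce a presentation of $\HH$ and the evaluation maps.

\subsection{Iwasawa modules}\label{ssIw}

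\begin{lem}\label{lemX}
\begin{enumerate}[{\rm (i)}]
\item In the maximal abelian pro-$p$ quotient of $G_S$, the decomposition group of any $v\mid p$ is open. If $p$ does not split in $K$, so is the inertia group.
\item $X'/X^\circ$ is finite, and it is zero if $\psi\ne1$.
\item The kernel of $X\twoheadrightarrow X'$ is a quotient of $\bigoplus_{v\in S}\Lambda/I_v$.
\end{enumerate}
\end{lem}

\begin{proof}
By class field theory, the local units above $p$ have open image in the group in (i). If $p=v\bar v$ splits, a generator of a power of $v$ is a unit of infinite order at $\bar v$. This gives (i).

The module $X'/X^\circ$ is the $\psi$-part of the Galois group of a subextension of $\Omega/K_\infty$ in which the primes above $p$ split completely. Since $\Omega/K$ is abelian, (ii) follows from (i).

The kernel in (iii) is generated by Frobenius elements at the primes above $S$. The one at a prime above $v$ is fixed by $G_{K_v}$.
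\end{proof}

For a finitely presented module $A$ over any commutative ring, we have
\begin{equation}\label{eqFitt}
\Fitt_i(A)=\sum_{a_1,\dots,a_i\in A}\Fitt_0\bigl(A/\la{a_1,\dots,a_i}\bigr).
\end{equation}
Indeed, Laplace expansion gives $\supseteq$, and choosing the $a_j$ among the generators of a presentation gives $\subseteq$. If $\psi$ has no trivial zero, then $I_v=\Lambda$ for all $v\in S$. In that case $X=X^\circ=\HH$ and $\mf{F}_i=\Fitt_i(X)$. So Theorem \ref{thmmain} implies Corollary \ref{coreq}.

\subsection{A presentation and the evaluation maps}\label{sscx}

Put $\rho(g):=\chi(g)\bar g^{-1}$, and let $\bb{T}$ and $T_n$ be $\Lambda$ and $R_n$ with $G_K$ acting through $\rho$. By Shapiro's lemma,
\[
H^1(K,T_n)=(K_n^\times/p^n)_\psi,\qquad H^2(G_S,\bb{T})=\HH .
\]
We define two ideals of $\Lambda$ by
\[
J:=(\rho(g)-1\mid g\in G_K),\qquad J':=(\rho(g)-\bar g\mid g\in G_K).
\]
Then $J=\Lambda$ if and only if $\psi\ne\omega$, and $J'=\Lambda$ if and only if $\psi^2\ne\omega$. The ring $\Lambda/J$ is a quotient of $\bb{Z}_p$, and $\Lambda/J'$ is finite over $\bb{Z}_p$. Hence $\mf{P}_0$ contains neither $J$ nor $J'$.

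The complex $R\Gamma(G_S,\bb{T})$ is perfect, and its formation commutes with base change (\cite{FK} Proposition 1.6.5). As $K$ is imaginary quadratic, the cohomology of $\bb{T}/\mf{m}\bb{T}$ vanishes above degree $2$ and has Euler characteristic $-1$. Take a minimal free representative, and add $\Lambda\xrightarrow{1}\Lambda$ in degrees $0,1$ if $\psi\neq\omega$. We obtain a complex
\begin{equation}\label{eqcx}
\Lambda\xrightarrow{\ \alpha\ }\Lambda^{r+2}\xrightarrow{\ M\ }\Lambda^r,\qquad M\equiv0\bmod\mf{m},
\end{equation}
in degrees $0,1,2$, and a quasi-isomorphism $\iota$ from it to the complex of normalized continuous cochains of $G_S$ in $\bb{T}$.

The vector $\alpha$ vanishes modulo an open ideal exactly when $G_K$ acts trivially on the corresponding quotient of $\bb{T}$. So the entries of $\alpha$ generate $J$. We put $N:=\Lambda^{r+2}/\Lambda\alpha$ and $N_n:=N\otimes R_n$. Then $H^1(G_S,T_n)=\Ker(M\colon N_n\to R_n^r)$. The module $N$ is free of rank $r+1$ after localization at any prime not containing $J$.

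Put $\mca{H}:=\Gal(K_S/\Omega)$. For $h\in\mca{H}$, let $x(h)\in X^\circ$ be its image, and define $\phi(h)\in N^*$ by $\phi(h)(w):=\iota(w)(h)$. Let $\mf{X}$ be the quotient of $N^*$ by the span of the rows of $M$.

\begin{lem}\label{lemev}
The maps $x\colon\mca{H}\to X^\circ$ and $\phi\colon\mca{H}\to\mf{X}$ are homomorphisms, and for $g\in G_S$ we have
\[
x(ghg^{-1})=\bar g\,x(h),\qquad\phi(ghg^{-1})=\rho(g)\phi(h).
\]
The submodule of $\mf{X}$ generated by $\phi(\mca{H})$ contains $J\mf{X}$.
\end{lem}

\begin{proof}
The assertions on $x$ are clear. Since $d\iota(w)=\iota(Mw)$, the map $g\mapsto\iota(-)(g)$ is a cocycle for $\rho$ modulo the rows of $M$. This gives the first two assertions on $\phi$.

Let $\Phi\subseteq N^*$ be generated by the rows of $M$ and the forms $\phi(h)$. The common kernel of $\Phi$ on $N_n$ is $H^1(\Omega/K,T_n)$. This group is killed by $J$, because $\Gal(\Omega/K)$ is abelian and a group acts trivially on its own cohomology. As $R_n$ is self-injective, every element of $JN^*$ therefore agrees on $N_n$ with an element of $\Phi$. This holds for all $n$, and $\Phi$ is closed in $(\Lambda^{r+2})^*$. Hence $JN^*\subseteq\Phi$.
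\end{proof}

\section{Euler systems}\label{secES}

In \S\ref{ssell} we fix notation for elliptic units, and in \S\ref{ssKol} we treat their derivatives. The results are essentially known (\cite{Ru1}, \cite{Ru2}, \cite{Ku}, \cite{Oh1}). We include proofs because we allow all $p$ and $\psi$. Multiplicative groups are written additively.

\subsection{Elliptic units}\label{ssell}

Let $E/K$ be a finite abelian extension, and $\Sigma$ a finite set of primes containing those which divide $p$ or ramify in $E$. For an ideal $\mf{a}$ prime to $6$ and to $\Sigma$, we put
\[
c^\mf{a}_\Sigma(E):=\Nm_{K(\mf{g})/E}({}_\mf{a}z_\mf{g}).
\]
Here $\mf{g}$ is a sufficiently divisible ideal with support $\Sigma$, $K(\mf{g})$ is the ray class field, and ${}_\mf{a}z_\mf{g}$ is the elliptic unit of \cite{Ka} \S15.5. These elements are units outside $p$, are norm compatible in $E$, and satisfy
\begin{equation}\label{eqnorm}
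c^\mf{a}_{\Sigma\mf{l}}(E)=(1-\Fr_\mf{l}^{-1})\,c^\mf{a}_\Sigma(E)\qquad(\mf{l}\notin\Sigma,\ \mf{l}\nmid\mf{a}).
\end{equation}
The elements $c^\mf{a}_S(K_n)$ define a class $c^\mf{a}\in H^1(G_S,\bb{T})\subseteq N$. We put $t_\mf{a}:=\Nm\mf{a}-\overline{(\mf{a},K_\infty/K)}\in\Lambda$. Then $t_\mf{b}c^\mf{a}=t_\mf{a}c^\mf{b}$, and the $t_\mf{a}$ generate $J$ by the Chebotarev density theorem.

Fix a prime $\mf{b}\notin S$ and put $\theta:=2(\Nm\mf{b}-\Fr_\mf{b})\in\bb{Z}[G_K]$. This element kills $\mu_{p^\infty}$, and its image in $Q$ is invertible. If $E\subseteq E'$ are abelian over $K$, then $\theta$ kills
\begin{equation}\label{eqker}
\Ker(E^\times/p^n\to E'^\times/p^n)=H^1(E'/E,\mu_{p^n}(E')).
\end{equation}

\subsection{Kolyvagin derivatives}\label{ssKol}

Put $E_n:=K_nK\la1$, and let $p^{n_0}$ be the $p$-part of $\#\mca{O}_K^\times$. Let $\mca{P}_n$ be the set of primes $\mf{l}\notin S$ which split completely in $E_n(\mu_{p^{n+n_0}})$. For $\mf{l}\in\mca{P}_n$, let $K\la{\mf{l}}$ be the maximal $p$-extension of $K$ in $K(\mf{l})$. The extension $K\la{\mf{l}}/K\la1$ is totally ramified above $\mf{l}$. Its Galois group $H_\mf{l}$ is generated by $\sigma_\mf{l}$, and its order $e_\mf{l}$ is divisible by $p^n$. We choose a Frobenius lift $\Fr_\mf{l}\in G_{K_\mf{l}}$ which fixes $K\la{\mf{l}}$.

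For a square-free product $\mf{n}$ of primes in $\mca{P}_n$, let $E\la{\mf{n}}$ be the composite of $E$, $K\la1$ and the $K\la{\mf{l}}$ with $\mf{l}\mid\mf{n}$. We put
\[
H_\mf{n}:=\prod_{\mf{l}\mid\mf{n}}H_\mf{l},\qquad D_\mf{n}:=\prod_{\mf{l}\mid\mf{n}}\ \sum_{j=1}^{e_\mf{l}-1}j\sigma_\mf{l}^j\in\bb{Z}[H_\mf{n}].
\]

\begin{lem}\label{lemdesc}
Let $E\supseteq K\la1$, $\Sigma$ and $\mf{a}$ be as in \S\ref{ssell}. Suppose that $\mf{n}$ is prime to $\Sigma$ and $\mf{a}$, and that its prime divisors split completely in $E$. Then
\[
D_\mf{n}\,c^\mf{a}_{\Sigma\mf{n}}(E\la{\mf{n}})=y+p^n\beta\qquad\text{for some } y\in E^\times,\ \beta\in E\la{\mf{n}}^\times .
\]
The valuations of $y$ outside $p\mf{n}$ are divisible by $p^n$. In particular, $y$ and $\beta$ can be taken to be units above any given prime not dividing $p\mf{n}$.
\end{lem}

\begin{proof}
Consider the $\bb{Z}[H_\mf{n}]$-module with generators $z_\mf{d}$ for $\mf{d}\mid\mf{n}$, subject to the relations that $H_{\mf{n}/\mf{d}}$ fixes $z_\mf{d}$ and that $\sum_{\sigma\in H_\mf{l}}\sigma z_{\mf{dl}}=(1-\Fr_\mf{l}^{-1})z_\mf{d}$. It has no $p$-torsion, and $D_\mf{n}z_\mf{n}$ is $H_\mf{n}$-invariant modulo $p^n$ (\cite{Ru1} \S2, \cite{Ru2} \S\S4.3--4.4). Thus $\sigma\mapsto p^{-n}(\sigma-1)D_\mf{n}z_\mf{n}$ is a cocycle. By (\ref{eqnorm}) it maps to a cocycle in $E\la{\mf{n}}^\times$, which has the form $(\sigma-1)\beta$ by Hilbert's Theorem 90. This gives $y$. The rest follows because $E\la{\mf{n}}/E$ is unramified outside $\mf{n}$.
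\end{proof}

\begin{dfn}
A \emph{Kolyvagin derivative} $\kappa^\mf{a}_n(\mf{n})\in H^1(G_{S\mf{n}},T_n)$ is the class of $\Nm_{E_n/K_n}y$, where $y$ is any element given by Lemma \ref{lemdesc} for $E=E_n$ and $\Sigma=S$. An ordered product $\mf{n}=\mf{l}_1\cdots\mf{l}_s$ is \emph{well-ordered} if each $\mf{l}_j$ splits completely in $K\la{\mf{l}_1\cdots\mf{l}_{j-1}}$.
\end{dfn}

By (\ref{eqker}), two choices of $\kappa^\mf{a}_n(\mf{n})$ differ by an element killed by $J$. So the derivative is unique if $\psi\ne\omega$. A derivative of level $n'\ge n$ maps to one of level $n$.

For $\mf{l}\in\mca{P}_n$, the group $G_{K_\mf{l}}$ acts trivially on $T_n$. We write $\partial_\mf{l}$ and $\phi_\mf{l}$ for the evaluation of $T_n$-valued $1$-cochains at $\sigma_\mf{l}$ and $\Fr_\mf{l}$ respectively. Both vanish on coboundaries.

\begin{prop}\label{propKS}
If $\mf{n}$ is well-ordered and $\mf{l}\mid\mf{n}$, then
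\[
\theta\,\partial_\mf{l}(\kappa^\mf{a}_n(\mf{n}))=-\theta\,\phi_\mf{l}(\kappa^\mf{a}_n(\mf{n}/\mf{l})),\qquad\theta\,\phi_\mf{l}(\kappa^\mf{a}_n(\mf{n}))=0 .
\]
\end{prop}

\begin{proof}
Write $E:=E_n$, $e:=e_\mf{l}$, $q:=\Nm\mf{l}$, $\mf{n}':=\mf{n}/\mf{l}$ and $c(\mf{d}):=c^\mf{a}_{S\mf{d}}(E\la{\mf{d}})$. Let $(y,\beta)$ and $(y',\beta')$ be given by Lemma \ref{lemdesc} for $\mf{n}$ and $\mf{n}'$, the latter pair being units above $\mf{l}$. Let $\la{\ ,\ }$ be the Kummer pairing with values in $\mu_{p^n}=\bb{Z}/p^n$. The value of $\kappa^\mf{a}_n(\mf{n})$ at $\tau\in G_{K_\mf{l}}$ is $\sum_{\gamma\in\Gal(E/K)}\la{\tau,\gamma y}\bar\gamma^{-1}$. So we must show that for all $\gamma\in G_K$,
\[
\la{\sigma_\mf{l},\gamma\theta y}=-\la{\Fr_\mf{l},\gamma\theta y'},\qquad\la{\Fr_\mf{l},\gamma\theta y}=0 .
\]

Let $U:=(\mca{O}_{E\la{\mf{n}'}}/\mf{l})^\times\otimes\bb{Z}_p$, on which $\Fr_\mf{l}$ acts as $q$. Since $E\la{\mf{n}}/E\la{\mf{n}'}$ is totally ramified above $\mf{l}$, (\ref{eqnorm}) gives $e\,c(\mf{n})=(1-q^{-1})c(\mf{n}')$ in $U$. The same relation holds, norm compatibly, over all the fields $E(\mu_{p^m})$. The inverse limit of the corresponding groups $U$ is torsion-free. Hence
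\begin{equation}\label{eqcong}
c(\mf{n})=e^{-1}(1-q^{-1})\,c(\mf{n}')\quad\text{in }U .
\end{equation}
Apply $\sigma_\mf{l}-1$ to $D_\mf{n}c(\mf{n})=y+p^n\beta$, and use $(\sigma_\mf{l}-1)D_\mf{l}=e-\sum_{\sigma\in H_\mf{l}}\sigma$. As $\Fr_\mf{l}$ fixes $y'$, we get
\[
(\sigma_\mf{l}-1)\beta=p^{-n}e\,D_{\mf{n}'}c(\mf{n})-(1-\Fr_\mf{l}^{-1})\beta'
\]
up to an element of $\mu_{p^n}$. By (\ref{eqcong}), the right side equals $p^{-n}(1-q^{-1})y'=p^{-n}(q-1)y'$ in $U$. Now apply $\gamma\theta$ and look at the chosen prime above $\mf{l}$. The left side becomes the reduction of $-\la{\sigma_\mf{l},\gamma\theta y}$, and the right side that of $\la{\Fr_\mf{l},\gamma\theta y'}$. This is the first identity.

For the second, write $\mf{n}=\mf{n}_1\mf{n}_2$, where $\mf{n}_1$ is the initial segment ending with $\mf{l}$. The prime divisors of $\mf{n}_2$ split completely in $E\la{\mf{n}_1}$. So Lemma \ref{lemdesc} gives $y_1\in E\la{\mf{n}_1}^\times$, a unit above $\mf{l}$, which is congruent to $D_{\mf{n}_2}c(\mf{n})$ modulo $p^n$. By (\ref{eqker}), we have $\gamma\theta y=\gamma\theta D_{\mf{n}_1}y_1$ in $E\la{\mf{n}_1}^\times/p^n$. The operator $2D_\mf{l}$ acts on the residue fields above $\mf{l}$ as $e(e-1)$. Hence $\gamma\theta y$ is a $p^n$-th power in the completion of $E\la{\mf{n}_1}$. This completion is that of $K\la{\mf{l}}$, and $\Fr_\mf{l}$ fixes it.
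\end{proof}

\section{Construction of the ideal $\Ci$}\label{secC}

In \S\ref{ssC} we put coordinates on the groups $H^1(G_{S\mf{n}},T_n)$ and define $\Ci$. In \S\ref{sschain} we describe generators of $\Ci$.

\subsection{Coordinates and the definition of $\Ci$}\label{ssC}

Let $\mf{n}=\mf{l}_1\cdots\mf{l}_s$ be a square-free product of primes in $\mca{P}_n$. We have the localization sequence
\begin{equation}\label{eqloc}
0\to H^1(G_S,T_n)\to H^1(G_{S\mf{n}},T_n)\xrightarrow{(\partial_{\mf{l}_j})_j}R_n^s\to H^2(G_S,T_n).
\end{equation}
The last map is the transgression. Up to sign, it sends the $j$-th basis vector to the ideal class of the chosen prime of $K_n$ above $\mf{l}_j$. For each $\mf{l}\in\mca{P}_n$ we can therefore choose $\xi_\mf{l}\in R_n^r$, representing the transgression at $\mf{l}$, and a normalized $1$-cochain $b_\mf{l}$ on $G_{S\mf{l}}$ such that
\[
db_\mf{l}=\iota(\xi_\mf{l}),\qquad b_\mf{l}(\sigma_\mf{l})=1 .
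\]
By (\ref{eqloc}) and the five lemma, $(w,t)\mapsto\iota(w)+\sum_jt_jb_{\mf{l}_j}$ induces an isomorphism
\begin{equation}\label{eqcoord}
\Ker\bigl((M\ \xi_{\mf{l}_1}\cdots\xi_{\mf{l}_s})\colon N_n\oplus R_n^s\to R_n^r\bigr)\xrightarrow{\ \simeq\ }H^1(G_{S\mf{n}},T_n).
\end{equation}
We identify the two sides. For each $\mf{l}\in\mca{P}_n$, evaluation of cochains extends $\partial_\mf{l}$ and $\phi_\mf{l}$ to $N_n\oplus R_n^s$, and $\partial_{\mf{l}_j}$ is the coordinate $t_j$. All of this is compatible with adding primes to $\mf{n}$.

\begin{dfn}\label{defC}
Let $\mf{C}_{i,n}$ be the ideal of $R_n$ generated by all $f(\kappa^\mf{a}_n(\mf{n}))$. Here $f\colon H^1(K,T_n)\to R_n$ is $R_n$-linear, $\mf{n}$ is a well-ordered product of at most $i$ primes of $\mca{P}_n$, and $\mf{a}$ is prime to $6\mf{n}$ and $S$. We put $\Ci:=\varprojlim_n\mf{C}_{i,n}\subseteq\Lambda$.
\end{dfn}

Since $R_n$ is self-injective, we may equally let $f$ run over the linear forms on $N_n\oplus R_n^s$. Such forms, and the cochains $b_\mf{l}$, can be reduced to a lower level. So $\mf{C}_{i,n'}$ maps into $\mf{C}_{i,n}$ for $n'\ge n$, and the limit makes sense.

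\begin{rem}
In the setting of \cite{Oh2}, this is the ideal $\mf{C}^{\mathrm{ell}}_{i,\psi}$ of \S4.1 there. That definition uses Euler systems indexed by divisors $\mf{g}$ of the conductor of $K_0/K$. By (\ref{eqnorm}) their $\psi$-components are multiples of ours, and ours occurs, up to a unit, when $\mf{g}$ is the conductor of $\psi$. We read the injectivity condition in $(\mathrm{I})_1$ of \cite{Oh2} as a condition on the modulus $p\mf{g}$ actually used, and we read well-orderedness with the fields $K\la{\mf{n}}$, as in the proofs there.
\end{rem}

\subsection{Chains of primes}\label{sschain}

Fix a non-principal ultrafilter on $\bb{Z}_{>0}$. From now on, ``almost all $n$'' means all $n$ in some member of it. Let $A$ be a finitely generated $\Lambda$-module, and let $a_n\in A\otimes R_n$ be given for almost all $n$. There is a unique element $\lim a_n\in A$ which, for each $m$, has the same image in the finite module $A\otimes R_m$ as almost all $a_n$. Limits in $G_S$ are defined in the same way.

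A \emph{chain} of length $s$ is a choice, for almost all $n$, of a well-ordered product $\mf{n}_n=\mf{l}_{1,n}\cdots\mf{l}_{s,n}$ of primes of $\mca{P}_n$. For a chain we put
\[
\xi_j:=\lim\xi_{\mf{l}_{j,n}}\in\Lambda^r,\quad\phi_j:=\lim\phi_{\mf{l}_{j,n}}\in(N\oplus\Lambda^s)^*,\quad h_j:=\lim\Fr_{\mf{l}_{j,n}}\in\mca{H}.
\]
We also put $\tM:=(M\ \xi_1\cdots\xi_s)$, and let $\partial_j$ be the $j$-th coordinate on $\Lambda^s$. The continuity of cochains and the reciprocity law give
\begin{equation}\label{eqh}
\phi_j|_N=\phi(h_j),\qquad\xi_j\mapsto\pm x(h_j)\ \text{ under }\Lambda^r\to\HH .
\end{equation}

\begin{lem}\label{lemCheb}
For any $h\in\mca{H}$, a chain of length $s$ can be extended to a chain of length $s+1$ with $h_{s+1}=h$. At each level the new prime may avoid any given finite set.
\end{lem}

\begin{proof}
Write $K_S$ as an increasing union of finite Galois extensions $L_n\supseteq E_n(\mu_{p^{n+n_0}})$ of $K$. Ramification shows that $L_n\cap K\la{\mf{n}_n}=K\la1$, and $h$ fixes this field. So there are infinitely many primes whose Frobenius element is $h$ on $L_n$ and trivial on $K\la{\mf{n}_n}$.
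\end{proof}

Suppose we are given a chain, and for almost all $n$ an ideal $\mf{a}_n$ prime to $6\mf{n}_n$ and $S$. Any constant sequence prime to $6$ and $S$ is allowed, because $\Nm\mf{l}_{j,n}>p^n$. For $B\subseteq[s]:=\{1,\dots,s\}$ and any choice of derivatives, we put
\[
\kappa_B:=\lim\kappa^{\mf{a}_n}_n\Bigl(\prod_{j\in B}\mf{l}_{j,n}\Bigr)\in N\oplus\Lambda^s .
\]
The image of $\kappa_B$ in $Q\otimes(N\oplus\Lambda^s)$ does not depend on the choice of derivatives. By Proposition \ref{propKS}, we have over $Q$
\begin{equation}\label{eqrel}
\begin{gathered}
\tM\kappa_B=0,\qquad\partial_j(\kappa_B)=0\quad(j\notin B),\\
\phi_j(\kappa_B)=0,\qquad\partial_j(\kappa_B)=-\phi_j(\kappa_{B\setminus\{j\}})\quad(j\in B).
\end{gathered}
\end{equation}

\begin{lem}\label{lemlim}
The ideal $\Ci$ is generated by the elements $f(\kappa_{[s]})$, for all chains of length $s\le i$, all $(\mf{a}_n)_n$, and all $f\in(N\oplus\Lambda^s)^*$.
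\end{lem}

\begin{proof}
Let $\mf{C}'$ be the ideal they generate. Each of them is a limit of elements of the $\mf{C}_{i,n}$, so $\mf{C}'\subseteq\Ci$.

If the inclusion were strict, it would remain strict in some $R_m$, since $\mf{C}'$ is closed. For each $n\ge m$, there would then be a generator $f_n(\kappa^{\mf{a}_n}_n(\mf{n}_n))$ of $\mf{C}_{i,n}$ whose image in $R_m$ is not in $\mf{C}'R_m$. Almost all $\mf{n}_n$ have the same number $s\le i$ of prime factors, so they form a chain. Regard $f_n$ as a form on $N_n\oplus R_n^s$, and put $f:=\lim f_n$. Then $f(\kappa_{[s]})\notin\mf{C}'$, which is absurd.
\end{proof}

\section{Preliminary results on determinants}\label{secdet}

This section does not involve elliptic units. Let $\mf{D}_i\subseteq\Lambda$ be the ideal generated by the determinants
\[
\det(g;f;\tM;\phi_1;\dots;\phi_s),
\]
for all chains of length $s\le i$, all $g\in(\Lambda^{r+2+s})^*$ and all $f\in(N\oplus\Lambda^s)^*$. By Laplace expansion, such a determinant is a combination of $r\times r$ minors of $\tM$. So (\ref{eqh}) gives $\mf{D}_i\subseteq\mf{F}_i$. We shall prove the following.

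\begin{thm}\label{thmD}
Theorem \ref{thmmain} holds with $\mf{D}_i$ in place of $\Ci$.
\end{thm}

Over a local $\Lambda$-algebra in which $J$ generates the unit ideal, $N$ becomes free. The above determinant is then $g(\alpha)$ times $\det(f;\tM;\phi_1;\dots;\phi_s)$, computed in a suitable basis of $N$. We use this form in \S\ref{sspol} and \S\ref{ssdvr}.

\subsection{Away from the self-dual locus}\label{sspol}

\begin{prop}\label{proppol}
If a prime $\mf{P}$ of $\Lambda$ contains neither $J$ nor $J'$, then $\mf{D}_i\Lambda_\mf{P}=\mf{F}_i\Lambda_\mf{P}$.
\end{prop}

\begin{proof}
We localize everything at $\mf{P}$, put $\mf{F}_{-1}:=0$, and use induction on $i$. Thus $\mf{F}_{i-1}\subseteq\mf{D}_i$.

The ideal $\mf{F}_i$ is generated by the determinants
\[
\det\bigl(f_0;(M\ \eta_1\cdots\eta_i);f_1;\dots;f_i\bigr),
\]
where the $\eta_j\in\Lambda^r$ lift elements of $X^\circ$ and the $f_j$ are arbitrary forms on $N\oplus\Lambda^i$. If some $f_j$ is a coordinate on $\Lambda^i$, the determinant lies in $\mf{F}_{i-1}$. So, modulo $\mf{F}_{i-1}$, it depends on $f_j$ only through $f_j|_N$. Row and column operations then show that it depends only on the classes of the $f_j|_N$ in $\mf{X}$ and of the $\eta_j$ in $X^\circ$. Taking the $f_j$ to be zero on $\Lambda^i$, we see that the dependence is multilinear. We obtain a surjection
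\[
\mf{X}\otimes(X^\circ\otimes\mf{X})^{\otimes i}\longrightarrow\mf{F}_i/\mf{F}_{i-1}.
\]
By Lemma \ref{lemCheb} and (\ref{eqh}), $\mf{D}_i/\mf{F}_{i-1}$ contains the image of $f\otimes\bigotimes_j(x(h_j)\otimes\phi(h_j))$ for all $f\in\mf{X}$ and all $h_1,\dots,h_i\in\mca{H}$.

It remains to show that the submodule $L$ generated by the tensors $x(h)\otimes\phi(h)$ is all of $X^\circ\otimes\mf{X}$. Considering $hh'$, we see that
\[
x(h)\otimes\phi(h')+x(h')\otimes\phi(h)\in L .
\]
Replacing $h'$ by $\gamma h'\gamma^{-1}$ with $\gamma\in G_S$, and using Lemma \ref{lemev}, we get
\[
\rho(\gamma)\,x(h)\otimes\phi(h')+\bar\gamma\,x(h')\otimes\phi(h)\in L .
\]
For some $\gamma$ the element $\rho(\gamma)-\bar\gamma$ is a unit at $\mf{P}$. Hence $L$ contains all $x(h)\otimes\phi(h')$. These generate $X^\circ\otimes\mf{X}$ by Lemma \ref{lemev}.
\end{proof}

\subsection{Over discrete valuation rings}\label{ssdvr}

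The choice of primes in the next proof is modelled on \cite{MR} \S4.5.

\begin{prop}\label{propdvr}
Let $\Lambda\to\mca{V}$ be a homomorphism to a discrete valuation ring whose kernel is a minimal prime. If $J\mca{V}=\mca{V}$, then $\mf{D}_i\mca{V}=\mf{F}_i\mca{V}$.
\end{prop}

\begin{proof}
We extend scalars to $\mca{V}$, and let $\pi$ be a uniformizer. The image $Z$ of $X^\circ\otimes\mca{V}$ in $\HH\otimes\mca{V}$ is torsion, say $Z\simeq\bigoplus_{j=1}^m\mca{V}/\pi^{a_j}$ with $a_1\ge\dots\ge a_m>0$. If $\HH\otimes\mca{V}$ is not torsion, then $\mf{F}_i\mca{V}=0$ and there is nothing to prove. Otherwise let $\ell$ be its length. A submodule of $Z$ with $i$ generators has length at most $a_1+\dots+a_s$, where $s=\min(i,m)$. So $\mf{F}_i\mca{V}\subseteq\pi^{\ell-a_1-\dots-a_s}\mca{V}$.

For each $s\le m$, we construct a chain of length $s$ with the following properties, where $Z_s:=\sum_{j\le s}\mca{V}x(h_j)\subseteq Z$.
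\begin{enumerate}[(a)]
\item $Z/Z_s\simeq\bigoplus_{j>s}\mca{V}/\pi^{a_j}$.
\item The map $(\phi_1,\dots,\phi_s)\colon\Ker\tM\to\mca{V}^s$ is surjective.
\end{enumerate}
This suffices. Indeed, by (b) the matrix $M_s:=(\tM;\phi_1;\dots;\phi_s)$ has the same cokernel as $\tM$. By (a) its maximal minors then generate $\pi^{\ell-a_1-\dots-a_s}\mca{V}$, and they lie in $\mf{D}_s\mca{V}$.

Suppose that such a chain has been found for some $s<m$. The kernel of $M_s$ is a direct summand of rank one of $(N\otimes\mca{V})\oplus\mca{V}^s$. Let $(w,t)$ generate it. Then $\sum_j\pm t_jx(h_j)=0$. By (a), the $x(h_j)$ are linearly independent in $Z/\pi Z$, so $t\equiv0\bmod\pi$. Hence $w\not\equiv0$ and $Mw\equiv0\bmod\pi$.

By Lemma \ref{lemev}, $h\mapsto\phi(h)(w)\bmod\pi$ is therefore a non-zero homomorphism on $\mca{H}$. So is $h\mapsto\pi^{a_{s+1}-1}x(h)\in Z/Z_s$. A group is not the union of two proper subgroups, so some $h$ lies in neither kernel. Extend the chain with $h_{s+1}=h$. The element $x(h)$ has maximal order in $Z/Z_s$, so it generates a direct summand, and (a) holds. The vector $(w,t,0)$ is sent to $(0,\dots,0,\text{unit})$ by $(\phi_1,\dots,\phi_{s+1})$, so (b) holds as well.
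\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Part (iii) is Proposition \ref{proppol} for $\mf{P}=\mf{m}$. Part (ii) follows from Proposition \ref{propdvr} and the valuative criterion for integral dependence (\cite{HS} \S6.8).

For (i), let $\mf{P}$ have height one. If $\mf{P}=\mf{P}_0$, Proposition \ref{proppol} applies. Otherwise $\Lambda_\mf{P}$ is a discrete valuation ring, and Proposition \ref{propdvr} applies unless $J\subseteq\mf{P}$.

In this last case, $\bb{T}/\mf{P}\bb{T}$ is $\bb{Z}_p$ with trivial action. Since $H^1(G_S,\bb{Z}_p)$ has rank two, the Euler characteristic formula shows that $\HH/\mf{P}\HH=H^2(G_S,\bb{Z}_p)$ is finite. So $M$ is surjective over $\Lambda_\mf{P}$. Choose a basis of $\Lambda_\mf{P}^{r+2}$ whose first two vectors $w_1,w_2$ span $\Ker M$, with $\alpha\in\Lambda_\mf{P}w_1$. If $g,f$ are the first two vectors of the dual basis, then $f(\alpha)=0$ and $\det(g;f;M)$ is a unit. Thus $\mf{D}_i\Lambda_\mf{P}=\Lambda_\mf{P}$ for all $i$.
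\end{proof}

\section{Proofs of Theorem \ref{thmmain} and Theorem \ref{thmall}}\label{secpf}

In \S\ref{ssrigid} we express the Kolyvagin derivatives as determinants. In \S\ref{ssmain} we conclude that $\Ci=\mf{D}_i$ in all cases, and in \S\ref{ssall} we deduce Theorem \ref{thmall}.

\subsection{Kolyvagin derivatives as cofactor vectors}\label{ssrigid}

Take a chain of length $s$ and $B\subseteq[s]$. Put $\lambda_j:=\phi_j$ for $j\in B$, and $\lambda_j:=\partial_j$ for $j\notin B$. As $JQ=Q$, there is a unique $\delta_B\in Q\otimes(N\oplus\Lambda^s)$ such that
\begin{equation}\label{eqdelta}
g(\alpha)f(\delta_B)=\det(g;f;\tM;\lambda_1;\dots;\lambda_s)
\end{equation}
for all $g\in(\Lambda^{r+2+s})^*$ and $f\in(N\oplus\Lambda^s)^*$. Since the determinant is alternating in the rows, the $\delta_B$ satisfy the relations (\ref{eqrel}). Expanding along the rows $\partial_j$ shows that $\delta_B$, like $\kappa_B$, depends only on the subchain indexed by $B$. We put $\delta:=\delta_\emptyset\in Q\otimes N$.

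Define $\Pi\in\bigwedge^2\Lambda^{r+2}$ by $(g\wedge f)(\Pi)=\det(g;f;M)$ for all $g,f\in(\Lambda^{r+2})^*$. Over $Q$ we have $\Pi=\alpha\wedge\delta$.

\begin{prop}\label{proprigid}
Suppose that an element $u\in Q$ satisfies
\begin{equation}\label{eqMC}
\alpha\wedge c^\mf{a}=u\,t_\mf{a}\Pi\qquad\text{for all }\mf{a}.
\end{equation}
Then $\Ci=u\mf{D}_i$ for all $i$.
\end{prop}

The proof uses an auxiliary prime. Let $F$ be one of the fields of which $Q$ is the product. If $\HH\otimes F=0$, then $M$ is surjective over $F$, and $\delta$ is a basis of its kernel on $N\otimes F$.

\begin{lem}\label{lemaux}
Suppose that $\HH\otimes F=0$. A chain of length $s\ge1$ can be extended by primes not dividing the $\mf{a}_n$ to a chain of length $s+1$ such that, over $F$, we have $\phi_{s+1}(\delta)\ne0$, and $\phi_1$ is non-zero on the plane
\[
U:=\Ker\tM\cap\Ker\partial_1\cap\dots\cap\Ker\partial_s .
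\]
\end{lem}

\begin{proof}
By Lemma \ref{lemev}, there is $h\in\mca{H}$ with $\phi(h)(\delta)\ne0$ in $F$. Extend the chain by primes $\mf{q}_n$ as in Lemma \ref{lemCheb}. Fix $\gamma\in G_K$ with $\bar\gamma\ne1$ in $F$. For each $n$, write $\mf{l}:=\mf{l}_{1,n}$, and choose another prime $\mf{q}'_n\nmid\mf{a}_n\mf{n}_n\mf{q}_n$ outside $S$ such that
\[
\Fr_{\mf{q}'_n}=\gamma\sigma_\mf{l}\gamma^{-1}\sigma_\mf{l}^{-1}\Fr_{\mf{q}_n}
\]
on $L_n$, on $K\la{\mf{n}_n}$, and on the ray class field of $K_n$ modulo $\mf{l}$. The commutator is trivial on the first two fields. So $(\mf{q}'_n)_n$ also extends the chain, with the same $h$.

By class field theory, the quotient of the chosen primes of $K_n$ above $\mf{q}'_n$ and $\mf{q}_n$ has a generator $y_n$ with residue $\pm(\gamma-1)z$ in $(\mca{O}_{K_n}/\mf{l})^\times$. Here $z$ corresponds to $\sigma_\mf{l}$, so it generates $(\mca{O}_{K_n}/\mf{l})^\times/p^n$ as a Galois module. Hence $y_n$ gives a class in $H^1(G_{S\mf{q}_n\mf{q}'_n},T_n)$ with $\phi_\mf{l}(y_n)\in(\bar\gamma-1)R_n^\times$.

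Let $\xi,\xi'$ be the columns attached to the two extensions. Then $\lim y_n$ lies in the kernel of $(M\ \xi\ \xi')$, and $\phi_1(\lim y_n)\ne0$ in $F$. Since $M$ is surjective over $F$, this kernel is the sum of the planes $U$ attached to the two extensions. So $\phi_1$ is non-zero on one of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proprigid}]
Fix $(\mf{a}_n)_n$, and put $t:=\lim t_{\mf{a}_n}\in J$. We claim that
\[
\varepsilon_B:=\kappa_B-ut\,\delta_B
\]
vanishes over $Q$, for every chain prime to $(\mf{a}_n)_n$ and every $B$. The possible values of $t$ generate $J$, and so do the elements $g(\alpha)$. Hence the claim, Lemma \ref{lemlim} and (\ref{eqdelta}) give the proposition. We prove the claim over each factor $F$ of $Q$.

\emph{Case 1: $\HH\otimes F=0$.} We use induction on $s=\#B$, for all chains at once. For $s=0$, pass to the limit in (\ref{eqMC}). For $s\ge1$, we may assume that the chain has length $s$ and $B=[s]$. The induction hypothesis and (\ref{eqrel}) give $\partial_j(\varepsilon_{[s]})=0$ for all $j$. So $\varepsilon_{[s]}=a\delta$ for some $a\in F$. As $\phi_j(\varepsilon_{[s]})=0$, we conclude:
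\begin{itemize}
\item[$(*)$] $\varepsilon_{[s]}=0$ for each chain of length $s$ with $\phi_j(\delta)\ne0$ for some $j$.
\end{itemize}
Suppose now that $\phi_1(\delta)=0$. Extend the chain as in Lemma \ref{lemaux}, and put $\varepsilon:=\varepsilon_{[s+1]}$. For $j\le s$, statement $(*)$ applies to the subchain indexed by $[s+1]\setminus\{j\}$, so $\partial_j(\varepsilon)=0$ by (\ref{eqrel}). Thus $\varepsilon\in U\cap\Ker\phi_1=F\delta$. It follows that
\[
0=\partial_{s+1}(\varepsilon)=-\phi_{s+1}(\varepsilon_{[s]})=-a\,\phi_{s+1}(\delta),
\]
and therefore $a=0$.

\emph{Case 2: $\HH\otimes F\ne0$.} Since $X'$ is torsion, $\tM$ is not surjective over $F$, so $\delta_B=0$. By (\ref{eqH2}), there is $v\in S$ with $I_vF=0$. The decomposition group of $v$ in $\Gal(K_\infty/K)$ is then finite, and its norm element $\nu$ is invertible in $F$. By Lemma \ref{lemX} (i), $v\nmid p$.

Let $K'_n$ be the decomposition field of $v$ in $K_n$, and put $E':=K'_nK\la1$. By (\ref{eqnorm}), and by Lemma \ref{lemdesc} for $\Sigma=S\setminus\{v\}$, we have
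\[
D_\mf{n}c^\mf{a}_{S\mf{n}}(E'\la{\mf{n}})\equiv(1-\Fr_v^{-1})y\pmod{p^n}
\]
for some $y\in E'^\times$. By (\ref{eqker}), $\theta\nu\kappa^\mf{a}_n(\mf{n})$ is then the class of $\theta(1-\Fr_v^{-1})\Nm_{E'/K'_n}y$. This class is zero, because $v$ splits completely in $K'_n$. Hence $\kappa_B=0$ over $F$.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}\label{ssmain}

We use the two-variable main conjecture in the form proved for all $p$ by Johnson-Leung and Kings, extending Rubin's work \cite{Ru1}.

\begin{thm}[\cite{JLK} Theorem 5.2; see also \cite{BF} \S4.2]\label{thmJLK}
Suppose that $d=2$. Let $\eta$ be a character of $\Gamma_{\mathrm{tor}}$, put $\Lambda_\eta:=\mca{O}[\mathrm{Im}\,\eta][[\Gamma_0]]$, and let $Q_\eta$ be its field of fractions. Put $C_\eta:=R\Gamma(G_S,\bb{T}\otimes_\Lambda\Lambda_\eta)$. Then $Q_\eta\otimes C_\eta$ has cohomology only in degree one. For $\mf{a}\neq\mca{O}_K$, the image of $t_\mf{a}^{-1}c^\mf{a}$ generates the lattice
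\[
{\det}^{-1}_{\Lambda_\eta}C_\eta\subset Q_\eta\otimes H^1(C_\eta).
\]
\end{thm}

The set $S$ may contain primes not dividing $p$ at which $\psi\eta$ is unramified. Adding such a prime multiplies the element and the lattice by the same Euler factor, so it does not affect the statement.

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Theorem \ref{thmD} and Proposition \ref{proprigid}, it suffices to show that (\ref{eqMC}) holds with some $u\in\Lambda^\times$.

Let $d=2$. The lattice in Theorem \ref{thmJLK}, computed with (\ref{eqcx}), is generated by $\delta$. So (\ref{eqMC}) holds with an element $u\in\Lambda[1/p]$ whose image in each $Q_\eta$ lies in $\Lambda_\eta^\times$.

Every $v\in S$ has an infinite decomposition group in $\Gal(K_\infty/K)$, so $I_v\not\subseteq\mf{P}_0$. By (\ref{eqH2}) and Lemma \ref{lemX} (ii), the module $\HH/X^\circ$ vanishes at $\mf{P}_0$. For large $i$ we have $\mf{F}_i=\Fitt_0(\HH/X^\circ)$, and so $\mf{D}_i\Lambda_{\mf{P}_0}=\Lambda_{\mf{P}_0}$ by Proposition \ref{proppol}. But $u\mf{D}_i=\Ci\subseteq\Lambda$ by Proposition \ref{proprigid}. As $\Lambda$ is Cohen--Macaulay, we obtain
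\[
u\in\Lambda_{\mf{P}_0}\cap\Lambda[1/p]=\Lambda .
\]
Since $\Lambda$ is local and $u$ becomes a unit in $\Lambda_\eta$, it is a unit.

Let $d=1$. We apply the previous case to the composite of $K_\infty$ and the $\bb{Z}_p^2$-extension of $K$, which has the same $\Delta$ and $S$. We may take (\ref{eqcx}) to be the base change of the complex for this larger field. The identity (\ref{eqMC}) for the larger field holds in a free module, so it specializes to (\ref{eqMC}) for $K_\infty$, again with a unit $u$.
\end{proof}

\begin{rem}
The assertion $u\in\Lambda^\times$ is a form of the equivariant main conjecture. The idea of using Kolyvagin systems at $\mf{P}_0$, in place of the vanishing of a $\mu$-invariant, is due to Bullach and Burns \cite{BB}.
\end{rem}

\subsection{Proof of Theorem \ref{thmall}}\label{ssall}

Now $\Lambda$ is regular, and $I_v=\Lambda$ for all $v\in S$ not dividing $p$. Put $Y:=\HH/X'$ and $Z:=\Ker(X\to X')$. Initial Fitting ideals over a discrete valuation ring are multiplicative in exact sequences. So Theorem \ref{thmmain} (i), Lemma \ref{lemX} (ii) and (\ref{eqFitt}) give
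\begin{equation}\label{eqY}
\Ci\sim\mf{F}_i\sim\Fitt_0(Y)\Fitt_i(X').
\end{equation}

If $d=2$, each $\Lambda/I_v$ is finitely generated over $\bb{Z}_p$ by Lemma \ref{lemX} (i). Hence $Y$ and $Z$ are pseudo-null, and (i) follows.

Let $d=1$. By (\ref{eqH2}) we have $\Fitt_0(Y)\sim\mca{E}$, which gives the first relation in (ii). If $\psi\ne1$, then $X^\circ=X'$, and $Y$ is the cokernel of an injective square matrix whose determinant generates $\mca{E}$. Thus $\Fitt_0(\HH/A)=\mca{E}\Fitt_0(X'/A)$ for each submodule $A\subseteq X'$, and $\mf{F}_i=\mca{E}\Fitt_i(X')$. Theorem \ref{thmmain} (iii) now gives the equality asserted in (ii).

It remains to compare $X$ and $X'$ at a height one prime $\mf{P}$ with $Z_\mf{P}\ne0$. By Lemma \ref{lemX} (iii), $\mf{P}$ contains some $I_v$. So it is the kernel of a character of some $G:=\Gal(K_n/K)$, and $\mf{P}Z_\mf{P}=0$.

Let $\mca{M}$ be the maximal abelian pro-$p$ extension of $K_n$ unramified outside $p$. Leopoldt's conjecture holds for $K_n$ by \cite{Br}. Hence $\Gal(\mca{M}/K_n)\otimes\bb{Q}_p\simeq\bb{Q}_p[G]\oplus\bb{Q}_p$, and $\Gal(\mca{M}/K_\infty)\otimes\bb{Q}_p\simeq\bb{Q}_p[G]$. The module of $\Gamma^{p^n}$-coinvariants of $X$ is a quotient of $\Gal(\mca{M}/K_\infty)$. By Nakayama's lemma, $X_\mf{P}$ is cyclic. Therefore $\Fitt_i(X)$ and $\Fitt_i(X')$ are both trivial at $\mf{P}$ for $i\ge1$. This proves the second relation in (ii), and hence (\ref{eqOh}) for $i\ge1$.

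Moreover, $Z_\mf{P}$ is cyclic and killed by $\mf{P}$, so it has length one. By (\ref{eqY}), the relation (\ref{eqOh}) for $i=0$ follows once we know that $Y_\mf{P}\ne0$. If $Y_\mf{P}=0$, then (\ref{eqH2}) forces $\psi=1$, $\mf{P}=I$, and $p$ non-split. In that case $X/IX$ is finite by Lemma \ref{lemX} (i), which contradicts $Z_\mf{P}\ne0$. \qed

\section{Failure of the equality $\Ci=\Fitt_i(X)$}\label{secsharp}

Here we prove Theorem \ref{thmsharp}, using the equality $\Ci=\mf{D}_i$ of \S\ref{secpf}. Parts (i) and (ii) are treated in \S\ref{sstriv}, and part (iii) in \S\ref{ssself}.

\subsection{Trivial zeros and the Teichm\"uller character}\label{sstriv}

As $\Fitt_i(X)=\Lambda$ for large $i$, it suffices to show that all $\Ci$ are proper ideals. In case (i), we have $\HH/X'\ne0$ by (\ref{eqH2}), and $\Ci\subseteq\mf{F}_i\subseteq\Fitt_0(\HH/X')$.

In case (ii), the ring $\Lambda/J$ is a non-zero quotient of $\bb{Z}_p$, and it is finite unless $\mu_{p^\infty}\subset K_\infty$. So $J$ has height at least two. By (\ref{eqdelta}) we have $Jf(\delta_{[s]})\subseteq\Lambda$. Since $\Lambda$ is Cohen--Macaulay, this implies $f(\delta_{[s]})\in\Lambda$. Hence $\mf{D}_i\subseteq J$.

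\subsection{A residually self-dual example}\label{ssself}

Let $p=3$, $K=\bb{Q}(\sqrt{-3})$ and $L=K(\sqrt{-4027})$, and let $\psi$ be the quadratic character of $L/K$. Then $\omega=1$ and $k=\bb{F}_3$. The prime above $3$ is inert in $L$, because $-4027\equiv-1\bmod3$. Let $S_0$ consist of this prime and the primes ramified in $L/K$.

Let $S$ be the union of $S_0$ and a finite set of primes inert in $L$, to be chosen below. Let $K_\infty$ be the composite of $L$ and the maximal abelian pro-$3$ extension of $K$ unramified outside $S$. By class field theory all primes of $S$ ramify in $K_\infty$, so the notation agrees with \S\ref{secintro}. The character $\psi$ has no trivial zero.

The integer $r=\dim H^2(G_S,k(\psi))$ is the $3$-rank of
\[
A(L)_\psi=A(\bb{Q}(\sqrt{-4027}))\oplus A(\bb{Q}(\sqrt{12081})).
\]
The first summand is $(\bb{Z}/3)^2$ by \cite{ST}, and so the second is non-zero by Scholz's reflection theorem \cite{Sc}. Thus $r\ge3$.

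Put $W:=H^1(G_S,k(\psi))=N/\mf{m}N$. Let $V:=H^1_c(G_S,k(\psi))$ be the cohomology with compact support, which is the subspace of $W$ of classes that are locally trivial on $S$. By Poitou--Tate duality $V$ is dual to $\HH/\mf{m}\HH=k^r$, and $v\in V$ takes the value $\pm v(h)$ on $x(h)$. The spaces $V\subset W$ have dimensions $r$ and $r+1$. They do not depend on $S$, since $k(\psi)$ has no local cohomology at the primes of $S\setminus S_0$.

The entries of $M$, taken in $\mf{m}/(3,\mf{m}^2)=\Gamma/3$, define a linear map
\[
\beta\colon V\otimes W\longrightarrow\Gamma/3,\qquad v\otimes w\longmapsto vMw .
\]
For $\lambda\in\Hom(\Gamma,k)$, the map $\lambda(M)\colon W\to H^2(G_S,k(\psi))$ is the connecting homomorphism of the first order deformation of $k(\psi)$ defined by $\lambda$. Up to sign, this is the cup product with $\lambda$. So, up to sign, $\beta$ is the cup product with values in $H^2_c(G_S,\mu_3)\simeq\Gamma/3$.

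\begin{lem}\label{lemcup}
For $S$ large enough, $\Ker\beta$ is the kernel of $V\otimes W\to\bigwedge^2W$.
\end{lem}

\begin{proof}
Represent classes by cocycles on $G_{S_0}$, and let $\zeta=\sum_jv_j\otimes w_j$. For $\mf{l}\in S$, there is a unique $t_{j,\mf{l}}\in k$ with $v_j(g)=(\psi(g)-1)t_{j,\mf{l}}$ on $G_{K_\mf{l}}$. By the definition of $H^2_c$, we have $\beta(\zeta)=0$ if and only if there is a continuous function $b\colon G_S\to k$ such that
\begin{gather}
b(g)+b(g')-b(gg')=\psi(g)\sum_jv_j(g)w_j(g'),\label{eqb1}\\
b=\sum_jt_{j,\mf{l}}\,w_j\quad\text{on }G_{K_\mf{l}}\text{ for all }\mf{l}\in S.\label{eqb2}
\end{gather}
Note that $\psi(g)-1\in\{0,1\}$ in $\bb{F}_3$. For $\zeta=v\otimes v$, the function $b(g)=v(g)^2$ satisfies both conditions. Such tensors span the kernel of $V\otimes W\to\bigwedge^2W$, so one inclusion holds for all $S$.

The kernel of $\beta$ decreases as $S$ grows, so it stabilizes. Suppose that $\zeta$ lies in it for every $S$. Let $b$ be a function as above for $S_0$, and $b'$ one for $S_0\cup\{\mf{l}\}$, with $\mf{l}\notin S_0$ inert in $L$. Then $b'-b$ is an everywhere unramified homomorphism $G_K\to k$. It is zero, as $K$ has class number one. So (\ref{eqb2}) gives $b(g)=\zeta(g,g)$ for $g=\Fr_\mf{l}$, where
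\[
\zeta(g,g'):=\sum_jv_j(g)w_j(g').
\]
By density, $b(g)=\zeta(g,g)$ whenever $\psi(g)=-1$.

Apply (\ref{eqb1}) to a pair $(h,g)$ with $\psi(h)=1$ and $\psi(g)=-1$. Since $w(hg)=w(h)+w(g)$ for every cocycle $w$, we find
\[
b(h)-\zeta(h,h)=2\zeta(h,g)+\zeta(g,h)=\zeta(g,h)-\zeta(h,g).
\]
Replace $g$ by $h'g$ with $\psi(h')=1$, and subtract. This gives $\zeta(h',h)=\zeta(h,h')$. The evaluations at elements of $\Ker\psi$ span the dual of $W$, so $\zeta$ is symmetric in $W\otimes W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsharp} (iii)]
Take $S$ as in Lemma \ref{lemcup}. There is then a linear map $\ell\colon\Gamma/3\to\bigwedge^2W$ with $\ell(\beta(v\otimes w))=v\wedge w$. The degree two part of the graded ring of $\Lambda/3\Lambda$ is $\mathrm{Sym}^2(\Gamma/3)$. So we have a $\Lambda$-linear map
\[
\Psi\colon\mf{m}^2\longrightarrow\mathrm{Sym}^2(\Gamma/3)\longrightarrow{\bigwedge}^4W,
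\]
where the second arrow is $ab\mapsto\ell(a)\wedge\ell(b)$. It kills $\mf{m}^3$.

For $v_1,v_2\in V$ and $w_1,w_2\in W$, choose lifts to $(\Lambda^r)^*$ and $N$. The element $\det(v_aMw_b)_{1\le a,b\le2}$ lies in $\Fitt_{r-2}(X)$, and
\begin{equation}\label{eqPsi}
\Psi\bigl(\det(v_aMw_b)\bigr)=2\,v_1\wedge w_1\wedge v_2\wedge w_2 .
\end{equation}
Since $r\ge3$, the four vectors can be chosen to be independent. So $\Psi$ does not vanish on $\Fitt_{r-2}(X)$.

We show that $\Psi$ vanishes on $\mf{D}_{r-2}$. Consider a generator $\det(f;\tM;\phi_1;\dots;\phi_s)$ with $s\le r-2$. We have $\mf{F}_{r-3}\subseteq\mf{m}^3$. So we may assume that $s=r-2$, and, as in the proof of Proposition \ref{proppol}, we may replace $f$ and the $\phi_j$ by zero on $\Lambda^s$. If the columns $\xi_j$, or the rows $f,\phi(h_1),\dots,\phi(h_s)$, are dependent modulo $\mf{m}$, then the matrix has corank at least three over $k$, and its determinant lies in $\mf{m}^3$.

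Otherwise the determinant is a unit times $\det(v_aMw_b)$. Here $v_1,v_2$ form a basis of the annihilator of the $\xi_j$, and $w_1,w_2$ form a basis of the common kernel of $f$ and the $\phi(h_j)$. By (\ref{eqh}), all four vectors reduce into
\[
\{w\in W\mid w(h_1)=\dots=w(h_{r-2})=0\},
\]
which has dimension three. So (\ref{eqPsi}) is zero. We conclude that $\mf{C}^{\mathrm{ell}}_{r-2}=\mf{D}_{r-2}\ne\Fitt_{r-2}(X)$.
\end{proof}

\end{document}
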